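\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the asymptotics of moments for NLS]
{A short proof of the asymptotics of high order moments for Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tzvetkov and Visciglia on the large time
behavior of high order moments for Schr\"odinger equations with a potential.
One differential inequality yields the growth rate together with its exact constant.
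\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $s\geq 1$, write $\|\cdot\|$ for the norm of $L^2(\R)$, and let
$\Sigma_s$ be the space with norm
$$\|f\|_{\Sigma_s}^2=\|f\|_{H^s}^2+\|x^sf\|^2.$$
A free wave of frequency $\xi$ travels at velocity $2\xi$. Accordingly, for
$f\in\Sigma_s$,
\begin{equation}\label{free}
\lim_{t\to\pm\infty}\int_\R\Big(\frac xt\Big)^{2s}|e^{it\partial_x^2}f|^2\,dx
=2^{2s}\|\partial_x^sf\|^2.
\end{equation}
Tzvetkov and Visciglia \cite{TV} extended \eqref{free} to the problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\partial_x^2u+V(x)u+\lambda|u|^{2k}u=0,\quad (t,x)\in\R\times\R,\\
u(0)=f\in\Sigma_s.
\end{cases}
\end{equation}
The purpose of this note is to give a simpler proof of their results.

Throughout, $k\geq1$ is an integer, $\lambda\in\R$, and $V$ is a real potential with
\begin{equation}\label{pot}
\partial_x^jV\in L^\infty(\R),\qquad j=0,\dots,s.
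\end{equation}
We put $A=-\partial_x^2-V$. We denote by $u\in C(\R;H^1)$ a global solution of
\eqref{NLS}; it is classical that there is one if $\lambda\leq0$. When
$\lambda\neq0$ we assume that
\begin{equation}\label{decay}
\int_\R\|u(t)\|_{L^\infty}^{2k}\,dt<\infty.
\end{equation}

The first statement is the upper bound, for both the linear and the nonlinear equation.

\begin{theorem}\label{bound}
Assume \eqref{pot}, and also \eqref{decay} if $\lambda\neq0$. Then
$u(t)\in\Sigma_s$ for all $t\in\R$, and
$$\|u(t)\|_{\Sigma_s}^2\lesssim\langle t\rangle^{2s}.$$
\end{theorem}

To identify the limit we need, as in \cite{TV}, asymptotic completeness of the
linear flow in $L^2$:
\begin{equation}\label{AC}
\forall g\in L^2\quad\exists\, g_\pm\in L^2\quad\text{such that}\quad
\lim_{t\to\pm\infty}\|e^{-itA}g-e^{it\partial_x^2}g_\pm\|=0.
\end{equation}
For the linear equation the limit can be read from the initial datum.

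\begin{theorem}\label{linear}
Assume \eqref{pot} and \eqref{AC}. Then $A\geq0$ and, for every $f\in\Sigma_s$,
$$\lim_{t\to\pm\infty}\int_\R\Big(\frac xt\Big)^{2s}|e^{-itA}f|^2\,dx
=2^{2s}\|A^{s/2}f\|^2.$$
\end{theorem}

The main theorem expresses it, in general, through the scattering states.

\begin{theorem}\label{main}
Assume \eqref{pot} and \eqref{AC}, and also \eqref{decay} if $\lambda\neq0$. Then
$u\in C(\R;H^s)$, and there are $f_\pm\in H^s$ such that
\begin{equation}\label{scatt}
\lim_{t\to\pm\infty}\|u(t)-e^{it\partial_x^2}f_\pm\|_{H^s}=0
\end{equation}
and
\begin{equation}\label{limit}
\lim_{t\to\pm\infty}\int_\R\Big(\frac xt\Big)^{2s}|u(t,x)|^2\,dx
=2^{2s}\|\partial_x^sf_\pm\|^2.
\end{equation}
\end{theorem}

Some comments on the hypotheses, the method and earlier work follow.

\begin{remark}
These statements contain Theorems 1.1--1.4 of \cite{TV} (we use the numbering of
the arXiv version). In the nonlinear case that paper takes $\lambda<0$, $k\geq2$ and
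$\|u(t)\|_{L^\infty}\lesssim\langle t\rangle^{-1/2}$, so \eqref{decay} holds. It also
assumes $A\geq0$, $|\partial_x^jV|\lesssim(1+|x|)^{-1}$ for $1\leq j\leq s$ and, for
the linear limit, $V\to0$ at infinity. We do not need to impose these three conditions.
\end{remark}

\begin{remark}
In \cite{TV} the upper bound is proved by a double induction on the quantities
$\|x^{s-h}\partial_x^hu\|$. Each of them is differentiated in time, which requires
weighted estimates for the potential and the nonlinearity, and a nonlinear
Gronwall lemma. A second double induction shows that the region $|x|>R|t|$
contributes little to \eqref{limit}.

Here both parts are replaced by Proposition \ref{key}, whose proof shows that, up to
a negligible error,
$$\frac d{dt}\|x^su\|^{1/s}\leq 2\|\partial_x^su\|^{1/s}.$$
Only the local conservation of mass is used, and there the potential and the
nonlinearity cancel. Since the constant $2$ is exact, integration gives the upper
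bound in \eqref{limit} directly, with no estimate outside a cone. The lower bound
is a matter of semicontinuity.
\end{remark}

\begin{remark}
Upper bounds for the moments of linear flows go back to Radin and Simon \cite{RS}
for $s=1,2$; see also \cite[Appendix A]{BS}. For $V=0$ the nonlinear bound was
obtained by Carles \cite{C} with the vector field $x+2it\partial_x$. The limit for
$s=1$ and mass-subcritical NLS appears in \cite{BGTV}, again through an estimate
outside a cone.

Propagating weights by an energy estimate and an interpolation between weights and
derivatives is a known technique. See Nahas and Ponce \cite{NP}, Fonseca and Ponce
\cite{FP} for the interpolation with truncated weights, and Sun and Zhao \cite{SZ}
for a recent application, in which the constants are unspecified and the resulting
bound is exponential in time. Our contribution to this scheme is to interpolate
with constant exactly $1$, and to make the remainder negligible by flattening the
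weight on a scale tied to the final time. Section \ref{sobolev} is standard, and
apart from its use of spectral measures it follows the lines of \cite{TV}. It is
included to keep the proof self-contained.
\end{remark}

\section{Sobolev bounds and scattering}\label{sobolev}

No weights appear in this section. Since $V$ is bounded, $A$ is self-adjoint with
domain $H^2$ and form domain $H^1$.

\begin{prop}\label{group}
For $m=0,\dots,s+1$, the group $e^{-itA}$ is strongly continuous and uniformly
bounded on $H^m$.
\end{prop}

\begin{proof}
Let $B=A+1+\|V\|_{L^\infty}\geq1$. It suffices to show that $D(B^{m/2})=H^m$, since
the two norms are then equivalent by the closed graph theorem. This holds for
$m=0,1$. If it holds for some $m\leq s-1$, then
$$D(B^{(m+2)/2})=\{g\in H^2\cap H^m:\ Bg\in H^m\}.$$
By \eqref{pot}, multiplication by $V$ preserves $H^m$. So for $g$ in $H^2\cap H^m$
the condition $Bg\in H^m$ means $\partial_x^2g\in H^m$, and the set above is $H^{m+2}$.
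\end{proof}

\begin{prop}\label{wave}
Assume \eqref{AC}. Then $A\geq0$. If $g\in H^s$, then $g_\pm\in H^s$, the
convergence in \eqref{AC} holds in $H^s$, and
$\|\partial_x^sg_\pm\|=\|A^{s/2}g\|$.
\end{prop}

\begin{proof}
The operators $\Omega(t)=e^{-it\partial_x^2}e^{-itA}$ are uniformly bounded on $H^s$
and on $H^{s+1}$, and $\Omega(t)g\to g_\pm$ in $L^2$. For $g\in H^{s+1}$,
interpolation between $L^2$ and $H^{s+1}$ shows that $\Omega(t)g$ is Cauchy in $H^s$
as $t\to\pm\infty$. By density the same is true for every $g\in H^s$.

For $g\in L^2$ and $\tau\in\R$, unitarity of $\Omega(t)$ gives
$$(e^{-i\tau A}g,g)=\big(e^{i\tau\partial_x^2}\Omega(t+\tau)g,\Omega(t)g\big)
\xrightarrow[t\to\pm\infty]{}(e^{i\tau\partial_x^2}g_\pm,g_\pm).$$
Thus the spectral measure of $g$ for $A$ and that of $g_\pm$ for $-\partial_x^2$ have
the same Fourier transform, so they coincide. Comparing their supports gives
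$A\geq0$, and comparing their moments of order $s$ gives the identity.
\end{proof}

\begin{prop}\label{Hs}
Assume \eqref{decay} if $\lambda\neq0$. Then $u\in C(\R;H^s)$,
$\sup_t\|u(t)\|_{H^s}<\infty$, and $e^{itA}u(t)$ converges in $H^s$ as
$t\to\pm\infty$.
\end{prop}

\begin{proof}
Let $F(v)=\lambda v^{k+1}\bar v^k$. We use the embedding $H^1\subset L^\infty$ and the
classical product estimate \cite[Lemma A.8]{T}
$$\|v_1v_2\|_{H^m}\lesssim\|v_1\|_{L^\infty}\|v_2\|_{H^m}
+\|v_1\|_{H^m}\|v_2\|_{L^\infty},\qquad m\geq1.$$
They show that $F$ is Lipschitz on bounded subsets of $H^1$ and of $H^s$, and that
$$\|F(v)\|_{H^s}\lesssim|\lambda|\,\|v\|_{L^\infty}^{2k}\|v\|_{H^s}.$$
By Proposition \ref{group} and the contraction principle, the Duhamel equation
\begin{equation}\label{duhamel}
e^{itA}u(t)=f+i\int_0^te^{i\tau A}F(u(\tau))\,d\tau
\end{equation}
has a solution in $C(I;H^s)$ on a maximal interval $I$, and its $H^s$ norm blows up
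at any finite endpoint of $I$. This solution equals $u$ by uniqueness in $C(I;H^1)$.
Gronwall's lemma applied to \eqref{duhamel} gives
$$\|u(t)\|_{H^s}\leq C\|f\|_{H^s}
\exp\Big(C\int_\R|\lambda|\,\|u(\tau)\|_{L^\infty}^{2k}\,d\tau\Big),\qquad t\in I.$$
Hence $I=\R$ and $u$ is bounded in $H^s$. It follows that $F(u)\in L^1(\R;H^s)$, so
the right-hand side of \eqref{duhamel} converges in $H^s$ as $t\to\pm\infty$.
\end{proof}

\section{Proof of Theorem \ref{bound}}

We begin with the interpolation inequality. It is a weighted form of the familiar
log-convexity of $j\mapsto\|\partial_x^jv\|$, and it has the same proof.

\begin{prop}\label{interp}
Let $w$ be a bounded Lipschitz function with $w\geq L>0$ and $|w'|\leq1$. For
$0\neq v\in H^s$, set $a_j=\|w^{s-j}\partial_x^jv\|$, $j=0,\dots,s$. Then
\begin{equation}\label{ratio}
\frac{a_1}{a_0}\leq\Big(\frac{a_s}{a_0}\Big)^{1/s}+\frac{s^2}{L^2}.
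\end{equation}
\end{prop}

\begin{proof}
Every $a_j$ is positive, because $L^2$ contains no nonzero polynomial. For
$1\leq j\leq s-1$, integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
a_j^2&=-\int_\R w^{2s-2j}\,\partial_x^{j-1}\bar v\,\partial_x^{j+1}v\,dx
-2(s-j)\int_\R w^{2s-2j-1}w'\,\partial_x^{j-1}\bar v\,\partial_x^jv\,dx\\
&\leq a_{j-1}a_{j+1}+2(s-j)L^{-2}a_{j-1}a_j.
\end{align*}
In the last term we wrote $w^{2s-2j-1}=w^{-2}\,w^{s-j+1}\,w^{s-j}$. Dividing by
$a_{j-1}a_j$, we see that the ratios $r_j=a_j/a_{j-1}$ satisfy
$$r_j\leq r_{j+1}+2(s-j)L^{-2}.$$
Summing, $r_1\leq r_j+s^2L^{-2}$ for all $j=1,\dots,s$. The smallest $r_j$ is at most
the geometric mean $(r_1\cdots r_s)^{1/s}=(a_s/a_0)^{1/s}$, and \eqref{ratio} follows.
\end{proof}

The next estimate is the basis of all three theorems. Notice that it does not
depend on $W$.

\begin{prop}\label{key}
Let $W\in C([0,T];L^\infty)$ be real valued, and let $u\in C([0,T];H^s)$ solve
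$i\partial_tu+\partial_x^2u+Wu=0$ with $u(0)=f\in\Sigma_s$. Then, for every $L>0$,
\begin{equation}\label{keyest}
\|x^su(T)\|^{1/s}\leq e^{2s^2T/L^2}\Big(\|x^sf\|^{1/s}+L\|f\|^{1/s}
+2\int_0^T\|\partial_x^su(t)\|^{1/s}\,dt\Big).
\end{equation}
\end{prop}

\begin{proof}
We have $u\in C([0,T];H^1)\cap C^1([0,T];H^{-1})$. If $\varphi(x)$ is real, bounded and
Lipschitz, multiplication by $\varphi$ is bounded on $H^1$. Since $W$ is real,
\begin{equation}\label{mass}
\frac d{dt}\int_\R\varphi|u|^2\,dx
=2\Re\langle\partial_tu,\varphi u\rangle_{H^{-1},H^1}
=2\Im\int_\R\varphi'\,\bar u\,\partial_xu\,dx.
\end{equation}
In particular $\|u(t)\|=\|f\|$, so we may suppose that $u(t)\neq0$ for all $t$.

For $N>L$ take
$$w(x)=\min\{\max\{|x|,L\},N\},\qquad a_j(t)=\|w^{s-j}\partial_x^ju(t)\|.$$
With $\varphi=w^{2s}$, identity \eqref{mass} gives $(a_0^2)'\leq4s\,a_0a_1$. By
\eqref{ratio}, the function $y=a_0^{1/s}$ therefore satisfies
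$$y'\leq2\,\frac{a_1}{a_0}\,y\leq2\|\partial_x^su\|^{1/s}+\frac{2s^2}{L^2}\,y.$$
Integrating this linear inequality,
$$y(T)\leq e^{2s^2T/L^2}\Big(y(0)+2\int_0^T\|\partial_x^su(t)\|^{1/s}\,dt\Big).$$
Since $w^s\leq|x|^s+L^s$, we have $y(0)\leq\|x^sf\|^{1/s}+L\|f\|^{1/s}$. Letting
$N\to\infty$, we obtain \eqref{keyest} by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
As $\bar u(-t,x)$ solves the same equation, it is enough to consider $t>0$. By
Proposition \ref{Hs} we may apply Proposition \ref{key} with
$W=V+\lambda|u|^{2k}$, $T=t$ and $L=\langle t\rangle^{2/3}$. This gives
\begin{equation}\label{sharp}
\|x^su(t)\|^{1/s}\leq e^{2s^2\langle t\rangle^{-1/3}}
\Big(C\langle t\rangle^{2/3}+2\int_0^t\|\partial_x^su(\tau)\|^{1/s}\,d\tau\Big),
\end{equation}
with $C=\|x^sf\|^{1/s}+\|f\|^{1/s}$. Since $u$ is bounded in $H^s$, the right-hand
side is $O(\langle t\rangle)$.
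\end{proof}

\section{Proof of Theorems \ref{linear} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{Hs}, $u\in C(\R;H^s)$ and $e^{itA}u(t)$ has limits $h^\pm$ in
$H^s$. By Proposition \ref{group}, $u(t)-e^{-itA}h^\pm\to0$ in $H^s$ as
$t\to\pm\infty$. Proposition \ref{wave} with $g=h^\pm$ then gives \eqref{scatt}.

We prove \eqref{limit} as $t\to+\infty$. The other case follows by considering
$\bar u(-t,x)$, whose forward scattering state is $\overline{f_-}$. By \eqref{scatt},
$\|\partial_x^su(\tau)\|\to\|\partial_x^sf_+\|$. Dividing \eqref{sharp} by $2t$ and
raising to the power $s$, we get
\begin{equation}\label{upper}
\limsup_{t\to\infty}\,(2t)^{-s}\|x^su(t)\|\leq\|\partial_x^sf_+\|.
\end{equation}

For the reverse inequality we use Dollard's description of free waves \cite{D},
which we recall. Let $\mathcal Fh=\hat h$ be the unitary Fourier transform, and define
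a unitary operator on $L^2$ by
$$(M_th)(\xi)=\sqrt{2it}\,e^{-it\xi^2}h(2t\xi),\qquad t>0.$$
Expanding the square in the kernel $(4\pi it)^{-1/2}e^{i(x-y)^2/4t}$ of
$e^{it\partial_x^2}$ gives
$$M_te^{it\partial_x^2}f_+=\mathcal F\big(e^{iy^2/4t}f_+\big).$$
This tends to $\hat f_+$ in $L^2$ by dominated convergence. By \eqref{scatt}, also
$M_tu(t)\to\hat f_+$ in $L^2$. Hence, for every $R>0$,
$$(2t)^{-s}\|x^su(t)\|=\|\xi^sM_tu(t)\|\geq\|\xi^sM_tu(t)\|_{L^2(-R,R)}
\xrightarrow[t\to\infty]{}\|\xi^s\hat f_+\|_{L^2(-R,R)}.$$
Letting $R\to\infty$ yields
$$\liminf_{t\to\infty}\,(2t)^{-s}\|x^su(t)\|\geq\|\xi^s\hat f_+\|=\|\partial_x^sf_+\|.$$
Together with \eqref{upper}, this is \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Apply Theorem \ref{main} with $\lambda=0$. The states $f_\pm$ are then those associated
with $f$ by \eqref{AC}, and Proposition \ref{wave} gives $A\geq0$ and
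$\|\partial_x^sf_\pm\|=\|A^{s/2}f\|$.
\end{proof}

\end{document}
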